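\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\RHom}{\mathrm{RHom}}

\begin{document}

\title[Non-compact toric varieties without semisimplicity]{Mirror symmetry for the Fukaya categories of non-compact Fano toric varieties, without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

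\begin{abstract}
We prove homological mirror symmetry for the wrapped Fukaya category of every admissible toric manifold. The category is split-generated by the monotone torus fibre with finitely many local systems, it is equivalent to the category of matrix factorizations of the superpotential, and both string maps are isomorphisms. Ritter proved the generation statement for non-zero critical values all of whose critical points are non-degenerate. We remove both hypotheses.

For the compact Fukaya category we also remove convexity at infinity: the result holds for all monotone semiprojective toric manifolds, in any characteristic.

Both theorems follow from a generation theorem which does not involve a torus action. In a non-compact monotone manifold of the types considered here, a closed Lagrangian with homologically smooth Floer algebra split-generates the whole summand in which it lies, including the non-compact objects of the wrapped category.
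\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The generation problem for non-compact toric varieties}
This paper determines the Fukaya categories of non-compact monotone toric manifolds. Let $M$ be a toric manifold of complex dimension $n$, scaled so that $c_1(TM)=[\omega]$, with moment polyhedron and superpotential
$$
\Delta_M=\{y\in\R^n:\langle y,e_i\rangle\geq-1,\ i=1,\ldots,r\},\qquad W=t\sum z^{e_i}.
$$
We call $M$ \emph{semiprojective} if $\Delta_M$ has a vertex. Among these are the \emph{admissible} manifolds of Ritter \cite[Definition 1.4]{R}. They are conical at infinity, and the rotations about their toric divisors are generated at infinity by Hamiltonians $f_iR$. Here $R$ is the radial coordinate, the $f_i\geq0$ are Reeb-invariant, and one $f_i$ is strictly positive. Monotone toric negative line bundles are examples.

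The fibre $L$ of the moment map over $0$ is monotone. A critical point $p$ of $W$ is a local system on $L$, and it defines an object $L_p$ of the compact Fukaya category $\F_\lambda(M)$ for $\lambda=W(p)$. When $M$ is conical, $L_p$ is also an object of the wrapped category $\W_\lambda(M)$ of Ritter--Smith \cite{RS}.

For admissible $M$, Ritter proved that $SH^*(M)\cong\Jac(W)$. Working over $\C$, he deduced that the $L_p$ split-generate $\W_\lambda(M)$ and $\F_\lambda(M)$, provided that $\lambda\neq0$ and that all critical points with value $\lambda$ are non-degenerate \cite[Corollary 1.21]{R}. He also showed that at a degenerate critical point the length-zero part of the open-closed map $\OC$ cannot hit an invertible element \cite[Corollary 1.10]{R}. We will show that $\OC$ always hits the required idempotent, without computing its higher components.
\\[1mm]
{\bf Convention.} \emph{We work over the Novikov field $\Lambda=\{\sum a_jt^{n_j}:a_j\in\K,\ n_j\in\R,\ n_j\to\infty\}$, with $\K$ algebraically closed. Categories are $\Z/2$-graded, and $D^\pi$ denotes the split-closed triangulated envelope. Statements about conical manifolds assume $\mathrm{char}\,\K=0$, because \cite{RS} does.}

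\subsection{Mirror symmetry for the wrapped category}
Write $\widehat{\mathcal O}_p$ for the completion of $\Lambda[z_1^{\pm1},\ldots,z_n^{\pm1}]$ at $p$, and $\Jac(W)_p$ for the local factor of the Jacobian ring at $p$. Taking sums over the critical points with $W(p)=\lambda$, put
$$
\MF_\lambda(W)=\bigoplus_p\MF(\widehat{\mathcal O}_p,W-\lambda),\qquad \Jac(W)_\lambda=\bigoplus_p\Jac(W)_p,
$$
where $\MF$ denotes matrix factorizations. Let $SH^*(M)_\lambda\cong\Jac(W)_\lambda$ be the generalized $\lambda$-eigenspace of $c_1(TM)$.

\begin{theorem}\label{ThmWrapped}
Let $M$ be any admissible toric manifold, and let $\lambda\in\Lambda$ be arbitrary.
\begin{enumerate}
\item The tori $L_p$ with $W(p)=\lambda$ split-generate $\W_\lambda(M)$ and $\F_\lambda(M)$.
\item There are quasi-equivalences $D^\pi\F_\lambda(M)\simeq D^\pi\W_\lambda(M)\simeq\MF_\lambda(W)$. In particular, $\W_\lambda(M)$ is cohomologically finite.
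\item The string maps
$$\OC:\HH_{*-n}(\W_\lambda(M))\to SH^*(M)_\lambda,\qquad \CO:SH^*(M)_\lambda\to\HH^*(\W_\lambda(M))$$
are isomorphisms.
\end{enumerate}
\end{theorem}

If $\lambda$ is not a critical value, the theorem says that every object is zero. Part (3) establishes the identification $SH^*\cong\HH^*(\W)$ which was proposed, for Morse $W$, in \cite[Section 1.9]{R}. In Section \ref{SecExample} we give an admissible manifold on which both hypotheses of Ritter's theorem fail.

\subsection{Toric manifolds which are not convex at infinity}
Admissibility forces $\omega$ to be exact at infinity. This excludes $\mathcal O(-1)^{\oplus2}\to\mathbb P^2$, for instance, and any product of a non-compact toric manifold with a closed one. Ritter--\v Zivanovi\'c \cite{RZ1,RZ2} extended $SH^*\cong\Jac(W)$ to all monotone semiprojective toric manifolds, and $\Jac(W)$ is then a direct factor of $QH^*(M)$. We prove the open-string counterpart.

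\begin{theorem}\label{ThmCompact}
Let $M$ be any non-compact monotone semiprojective toric manifold, let $\K$ have any characteristic, and let $\lambda\in\Lambda$. Then the $L_p$ with $W(p)=\lambda$ split-generate $\F_\lambda(M)$, and
$$D^\pi\F_\lambda(M)\simeq\MF_\lambda(W).$$
The maps $\OC$ and $\CO$ identify $\HH_{*-n}(\F_\lambda(M))$ and $\HH^*(\F_\lambda(M))$ with the factor $\Jac(W)_\lambda$ of $QH^*(M)$.
\end{theorem}

\begin{corollary}\label{CorIntersect}
Let $K$ be a non-zero object of one of the categories in Theorems \ref{ThmWrapped} and \ref{ThmCompact}. Then $m_0(K)$ is a critical value of $W$, and no compactly supported Hamiltonian isotopy displaces $L$ from $K$.
\end{corollary}

\noindent{\bf Remark.} \emph{We do not construct a wrapped category for non-conical $M$, and we do not treat non-monotone forms.}

\subsection{Generation by smooth Lagrangians}
The main step holds for any simply connected monotone manifold $M$ of one of the following types.
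\begin{enumerate}
\item[(C)] $M$ is conical at infinity.
\item[(P)] $M$ is a smooth complex variety with a K\"ahler form, and it admits a proper morphism $\Psi:M\to\C^N$.
\end{enumerate}
Call an object $L$ of $\F_\lambda(M)$ \emph{smooth} if the $A_\infty$-algebra $CF^*(L,L)$ is homologically smooth, that is, perfect as a bimodule over itself.

\begin{theorem}\label{ThmSmooth}
Let $M$ be of type \emph{(C)} or \emph{(P)}, and let $\B\subset\F_\lambda(M)$ be a finite collection of smooth objects. Let $1_\B$ be the sum of those primitive idempotents of $QH^{\mathrm{even}}(M)$ which act non-trivially on $HF^*(L,L)$ for some $L\in\B$.
\begin{enumerate}
\item The image of $\OC:\HH_*(\B)\to QH^*(M)$ is $1_\B QH^*(M)$, and $\CO:1_\B QH^*(M)\to\HH^*(\B)$ is injective.
\item $\B$ split-generates every object of $\F_\lambda(M)$ on which $1_\B$ acts as the identity.
\item In type \emph{(C)}, the map $c^*:QH^*(M)\to SH^*(M)$ sends $1_\B QH^*(M)$ isomorphically onto the direct factor $c^*(1_\B)SH^*(M)$. Moreover, $\B$ split-generates every object of $\W_\lambda(M)$ on which $c^*(1_\B)$ acts as the identity.
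\end{enumerate}
\end{theorem}

No finiteness assumption is made on $SH^*(M)$. By Theorem \ref{ThmLocal}, the result applies to any monotone Lagrangian torus equipped with an isolated critical point of its disc potential.

\subsection{Comparison with earlier work}
For \emph{closed} monotone toric manifolds, generation was proved for $A_2$-singularities by Tonkonog \cite{T}, and in general by Evans--Lekili \cite{EL}; see also \cite{Sm3}. The mirror functor is due to Cho--Hong--Lau \cite{CHL}. Generation on closed manifolds without monotonicity is treated in \cite{AFOOO}. The non-compact toric results known to us \cite{R,RS,Li} concern semisimple summands with non-zero eigenvalue.

The principle that smoothness implies generation is due, for closed manifolds, to Ganatra \cite{G2} and Sanda \cite{Sa}, following Perutz--Sheridan \cite{PS}. The closest work to ours is by J.~Smith \cite{Sm4}. He applied this principle to isolated critical points of monotone tori in closed manifolds, by combining \cite{Sm2} with Dyckerhoff's results \cite{D}. We borrow that combination.

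Those arguments compare the Mukai pairing with the Poincar\'e pairing on $QH^*$, and the latter is not available for open $M$. We instead apply Abouzaid's Cardy relation \cite{A} with $L$ itself as the test object. The coproduct is then a class in the inverse dualizing bimodule of $CF^*(L,L)$ (compare \cite{Gi,G1}). The existence of a counit forces this class to be a generator (Appendix A), and so $\CO^0\circ\OC$ hits an invertible element.

Theorem \ref{ThmCompact} needs two further ingredients. There may be holomorphic spheres arbitrarily far out in $M$, so we need a maximum principle which leaves room for transversality (Appendix B). We must also show that no closed Lagrangian is supported on the factor of $QH^*(M)$ complementary to $\Jac(W)$ (Section \ref{SecFactor}).

\section{Review of the string maps}\label{SecReview}

\subsection{The compact category}
The objects of $\F_\lambda(M)$ are closed, oriented, spin, monotone Lagrangians $K$ with a rank one local system and with $m_0(K)=\lambda$. Here $m_0$ is the weighted count of Maslov $2$ discs through a generic point. We use the following facts, in which $\B\subset\F_\lambda(M)$ is any full subcategory.

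\begin{enumerate}
\item[(F1)] There is a unital algebra map $\CO:QH^*(M)\to\HH^*(\B)$, compatible with restriction to subcategories. Its length-zero parts $\CO^0_K:QH^*(M)\to HF^*(K,K)$ are thus unital algebra maps, and $\CO^0_{K'}(\alpha)\circ f=f\circ\CO^0_K(\alpha)$ for even $\alpha$ and $f\in HF^*(K,K')$.

\item[(F2)] There is a map $\OC:\HH_*(\B)\to QH^{*+n}(M)$, compatible with inclusions, which satisfies $\OC(\CO(\alpha)\cap a)=\alpha*\OC(a)$.

\item[(F3)] Each object $K$ determines a bimodule map $\delta_K:\B\to\mathcal Y^l_K\otimes\mathcal Y^r_K$ of degree $n$ into the tensor product of its Yoneda modules, the \emph{coproduct}. The \emph{Cardy relation} states that
$$\mu\circ\HH_*(\delta_K)=\pm\,\CO^0_K\circ\OC:\HH_*(\B)\to HF^*(K,K),$$
where $\mu:H^*(\mathcal Y^r_K\otimes_\B\mathcal Y^l_K)\to HF^*(K,K)$ is composition. If this map hits the unit, then $\B$ split-generates $K$.

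\item[(F4)] For $A=CF^*(K,K)$, there is a quasi-isomorphism of bimodules $A\simeq A^\vee[-n]$.

\item[(F5)] Let $n_\beta$ be the number of Maslov $2$ discs in class $\beta$ through a generic point of $K$. If $\alpha\in H^2(M;\Z)$ lifts to $\widetilde\alpha\in H^2(M,K;\Z)$, then
$$\CO^0_K(\alpha)=\sum_\beta n_\beta\,\widetilde\alpha(\beta)\,t^{\omega(\beta)}\,\mathrm{hol}(\partial\beta)\cdot1_K.$$
Taking $\widetilde\alpha$ to be half the Maslov class gives $\CO^0_K(c_1(TM))=\lambda\cdot1_K$.
\end{enumerate}

For closed manifolds these facts are in Sheridan \cite[Section 2]{Sh}; see \cite{Sm3,Sm4} for arbitrary ground fields. Fact (F3) originates in \cite{A}, and (F5) is the argument of Auroux, Kontsevich and Seidel \cite[Section 6]{Au}. For type (C) we refer to \cite{RS}. The duality (F4) involves only discs with boundary on $K$, so Sheridan's construction applies there without change. Type (P) is treated in Proposition \ref{PropFoundations}.

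\begin{lemma}[The counit]\label{LemCounit}
Let $\B=\{K\}$, and consider $\delta_K(1_K)\in HF^*(K,K)\otimes HF^*(K,K)$. There is a linear map $\varepsilon:HF^*(K,K)\to\Lambda$ with $(\varepsilon\otimes\mathrm{id})\,\delta_K(1_K)=\pm1_K$.
\end{lemma}
\begin{proof}
On cohomology, $\delta_K$ is the operation defined by a disc with one input and two outputs. The unit is defined by a disc with a single output. Let $\varepsilon$ be defined by a disc with a single input. Glue the unit to the input of $\delta_K$, and glue $\varepsilon$ to the first output. The result is a disc with a single output, so the claim follows from the gluing law \cite[Section 8]{Se}.
\end{proof}

\subsection{The wrapped category}
In type (C) we also use the following results of Ritter--Smith \cite{RS}.

\begin{enumerate}
\item[(W1)] Facts (F1) and (F2) hold for $\W_\lambda(M)$ and $SH^*(M)$. A subcategory $\B$ split-generates $K$ if $\CO^0_K\circ\OC:\HH_*(\B)\to HW^*(K,K)$ hits the unit.

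\item[(W2)] There is a cohomologically full and faithful functor $\mathcal{AF}:\F_\lambda(M)\to\W_\lambda(M)$. It satisfies $\OC\circ\HH_*(\mathcal{AF})=c^*\circ\OC$ and $\HH^*(\mathcal{AF})\circ\CO\circ c^*=\CO$.

\item[(W3)] The map $\CO:SH^*(M)\to\HH^*(\W_\lambda(M))$ vanishes on $SH^*(M)_{\lambda'}$ for $\lambda'\neq\lambda$.
\end{enumerate}

\section{Generation by smooth Lagrangians}

\subsection{The open-closed map hits the idempotents}

\begin{proposition}\label{PropIdempotent}
Let $L$ be smooth and let $A=CF^*(L,L)$. If $f\in QH^{\mathrm{even}}(M)$ is a primitive idempotent with $\CO^0_L(f)\neq0$, then $f\in\OC(\HH_*(A))$.
\end{proposition}
\begin{proof}
Apply (F3) with $\B=\{L\}$ and $K=L$. Then $\mathcal Y^l_L\otimes\mathcal Y^r_L$ is $A\otimes A$ with its outer bimodule structure, and $\mu$ is multiplication. Replace $A$ by a quasi-isomorphic dg algebra. By smoothness, (F4) and Lemma \ref{LemCounit}, the hypotheses of Lemma \ref{LemAlgebra} hold for $\delta=\delta_L$. So there is a class $a\in\HH_*(A)$ of parity $n$ for which $\mu(\HH_*(\delta_L)(a))$ is invertible. By the Cardy relation, $s=\OC(a)$ is an even class such that $\CO^0_L(s)$ is invertible.

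The ring $Q=QH^{\mathrm{even}}(M)$ is commutative and finite-dimensional, so $fQ$ is a local Artinian ring with unit $f$. For every $k\geq1$,
$$\CO^0_L((fs)^k)=\CO^0_L(f)\,\CO^0_L(s)^k\neq0.$$
Hence $fs$ is not nilpotent, and it is therefore invertible in $fQ$. So $f=\alpha*s$ for some $\alpha\in Q$, and (F2) gives $f=\OC(\CO(\alpha)\cap a)$.
\end{proof}

\subsection{From idempotents to generation}

\begin{proof}[{\bf Proof of Theorem \ref{ThmSmooth}}]
(1) By Proposition \ref{PropIdempotent}, $1_\B=\OC(b)$ for some $b\in\HH_*(\B)$. By (F2) the image of $\OC$ is an ideal, so it contains $1_\B QH^*(M)$.

By the definition of $1_\B$, we have $\CO^0_L(1_\B)=1_L$ for all $L\in\B$. Thus $\CO(1_\B)$, viewed as an endomorphism of the diagonal bimodule of $\B$, is a quasi-isomorphism. It is an invertible idempotent, so it equals $1$. By (F2), the image of $\OC$ is then contained in $1_\B QH^*(M)$.

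If $\CO(\alpha)=0$, then $\alpha*1_\B=\OC(\CO(\alpha)\cap b)=0$. This proves the injectivity.

(2) For such an object $K$ we have $\CO^0_K(\OC(b))=1_K$, so (F3) applies.

(3) By (W2), $\mathcal{AF}$ identifies $\HH_*(\B)$ with the Hochschild homology of $\B$ computed in $\W_\lambda(M)$. The image of the latter under $\OC$ is therefore $c^*(1_\B QH^*(M))$. By (W1) this image is an ideal of $SH^*(M)$. It contains $c^*(1_\B)$ and consists of multiples of $c^*(1_\B)$, so it equals $c^*(1_\B)SH^*(M)$.

If $\alpha\in1_\B QH^*(M)$ and $c^*\alpha=0$, then $\CO(\alpha)=0$ by (W2), so $\alpha=0$ by (1). Finally, if $c^*(1_\B)$ acts as the identity on $K$, then $\CO^0_K\circ\OC$ hits the unit of $HW^*(K,K)$, and (W1) applies.
\end{proof}

\subsection{Review of the Floer algebra of a monotone torus}
Let $L$ be any monotone Lagrangian torus, scaled so that Maslov $2$ discs have area $1$. Its disc potential is $W_L=t\sum n_\beta z^{\partial\beta}$. Let $p\in(\K^*)^n$ be a critical point, with value $\lambda$, and let $A_p=CF^*(L_p,L_p)$.

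\begin{theorem}[J.~Smith, Dyckerhoff]\label{ThmLocal}\strut
\begin{enumerate}
\item \emph{(\cite{Sm2}, building on \cite{CHL}.)} $A_p$ is quasi-isomorphic to the endomorphism algebra of the stabilized residue field in $\MF(\widehat{\mathcal O}_p,W_L-\lambda)$. In particular, $HF^*(L_p,L_p)\neq0$.
\item \emph{(\cite[Sections 4--7]{D}.)} Suppose that $\Jac(W_L)_p$ is finite-dimensional. Then $\MF(\widehat{\mathcal O}_p,W_L-\lambda)$ is split-closed, homologically smooth, and split-generated by the stabilized residue field. Its Hochschild homology and cohomology both have dimension $\dim\Jac(W_L)_p$.
\end{enumerate}
\end{theorem}

Both parts hold in any characteristic. The proof of (1) involves only trees of discs with boundary on $L$, which stay in a compact set in types (C) and (P). It is written with $t=1$, and one restores $t$ as follows. Rescaling each generator of Morse index $j$ by $t^{j/2}$ converts the Novikov weights into an overall factor $t^{1-k/2}$ on $\mu^k$. On the mirror side, this multiplies the differential of a factorization by $t^{1/2}$, so it multiplies the potential by $t$.

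\section{The Fukaya categories of non-compact toric manifolds}

\subsection{Review of closed-string mirror symmetry}\label{SecClosed}
We regard an admissible manifold as being of type (C). A semiprojective toric manifold is of type (P), in the following way \cite{RZ2}. A lattice vector in the interior of the support of the fan defines a contracting $\C^*$-action, whose moment map we call $H$. Choose homogeneous generators of the ring of regular functions on $M$, and raise them to powers so that they have a common positive weight. They define a proper morphism $\Psi:M\to\C^N$ such that
\begin{equation}\label{EqWeight}
d\Psi(X_H)=ia\Psi\quad\textrm{for a constant }a>0.
\end{equation}
Then $SH^*(M)=\varinjlim HF^*(H_\tau)$, where $H_\tau=\tau H+\mathrm{constant}$ outside a compact set and the generic slope $\tau$ tends to infinity. The map $c^*$ is the limit of the maps $c_\tau^*:QH^*(M)\to HF^*(H_\tau)$, each given by the PSS map followed by continuation.

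\begin{theorem}[{Ritter \cite[Theorem 1.5]{R}, Ritter--\v Zivanovi\'c \cite{RZ1,RZ2}}]\label{ThmClosed}
Let $M$ be admissible, or monotone and semiprojective. Then $QH^*(M)$ is generated by the classes $x_i=\mathrm{PD}[D_i]$ of the toric divisors, the map $c^*$ is localization at the $x_i$, and
$$SH^*(M)\cong\Jac(W),\qquad c^*x_i\mapsto tz^{e_i},\qquad c^*c_1(TM)\mapsto W.$$
\end{theorem}

The papers \cite{RZ1,RZ2} allow any base field. The presentation of $QH^*(M)$ in the semiprojective case is also in \cite{Sm1}.

A localization of a finite-dimensional commutative algebra is the projection onto a direct factor. So $\Jac(W)$ is finite-dimensional. It is obtained from the Jacobian ring of $\sum z^{e_i}$ over $\K$ by extension of scalars, so all critical points lie in $(\K^*)^n$. Thus
\begin{equation}\label{EqSplit}
QH^*(M)=\ker c^*\times\prod_{p\in\mathrm{Crit}(W)}\Jac(W)_p.
\end{equation}
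Let $1_p\in QH^*(M)$ be the unit of the factor $\Jac(W)_p$. It is a primitive idempotent. Put $1_\lambda=\sum_{W(p)=\lambda}1_p$.

\subsection{Each local factor contains a smooth torus}

\begin{lemma}\label{LemTori}
For each $p\in\mathrm{Crit}(W)$, the object $L_p$ is non-zero and smooth. The only primitive idempotent acting non-trivially on it is $1_p$. If $p\neq q$ and $W(p)=W(q)$, then $HF^*(L_p,L_q)=0$.
\end{lemma}
\begin{proof}
We use the classification of discs by Cho--Oh \cite{CO}; for the non-compact case see \cite{R,RS,Sm1}. It says that $n_\beta=1$ for the basic classes $\beta_1,\ldots,\beta_r$, and that $n_\beta=0$ otherwise. The basic classes satisfy $\beta_i\cdot D_j=\delta_{ij}$ and $\partial\beta_i=e_i$. Hence $W_L=W$. Since $\Jac(W)$ is finite-dimensional, Theorem \ref{ThmLocal} shows that $L_p$ is non-zero and smooth.

The divisor $D_i$ is disjoint from $L$, so (F5) gives $\CO^0_{L_p}(x_i)=tp^{e_i}\cdot1_{L_p}$. The $x_i$ generate $QH^*(M)$, so $\CO^0_{L_p}$ is $c^*$ followed by evaluation at $p$. It therefore sends $1_p$ to the unit and kills all other primitive idempotents.

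For $f\in HF^*(L_p,L_q)$, fact (F1) now gives $f=f\circ\CO^0_{L_p}(1_p)=\CO^0_{L_q}(1_p)\circ f=0$.
\end{proof}

\subsection{Closed Lagrangians only see the Jacobian ring}\label{SecFactor}

\begin{proposition}\label{PropFactor}
For every object $K$ of $\F_\lambda(M)$, the map $\CO^0_K$ vanishes on $\ker c^*$, and $\CO^0_K(1_\lambda)=1_K$.
\end{proposition}
\begin{proof}
In type (C) the first claim follows from (W2). In type (P), suppose that $c^*\alpha=0$, so that $c^*_\tau\alpha=0$ for some slope $\tau$. We will factor $\CO^0_K$ through $c^*_\tau$. Choose the set $U$ of Appendix B large enough to contain $K$, the $1$-orbits, and the regions where the data defining $HF^*(K,K)$, $HF^*(H_\tau)$ and $c^*_\tau$ are not standard.

Let $S$ be a disc with an interior input puncture and a boundary output puncture. There is a closed $1$-form $\gamma$ on $S$ which equals $\tau\,d\theta$ on the cylindrical end and vanishes on the strip-like end. Indeed, the strip-like end is contractible, so one can correct $\tau\,d\theta$ there by an exact form.

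Choose generic Floer data on $S$ which agree on the two ends with the data for $HF^*(H_\tau)$ and $HF^*(K,K)$. We require that the Hamiltonian term vanishes on $K$ along $\partial S$, and that the data equal $(I,X_H\otimes\gamma)$ outside $U$, where $I$ is the complex structure. These conditions are compatible because $K\subset U$. By Lemma \ref{LemMax}, solutions and their bubbles stay in $U$. Counting solutions defines a map
$$\CO_\tau:HF^*(H_\tau)\to HF^*(K,K).$$

The map $c^*_\tau$ is defined on a plane, using a form $\rho(s)\,d\theta$ with $\rho'\leq0$. By gluing, $\CO_\tau\circ c^*_\tau$ counts discs with one interior constraint and one boundary output, for data which equal $(I,X_H\otimes\gamma')$ outside $U$. Here $d\gamma'\leq0$, and $\gamma'$ vanishes near the interior point and on the strip-like end. The forms $\sigma\gamma'$, for $0\leq\sigma\leq1$, have the same properties, so Lemma \ref{LemMax} applies to the whole family. At $\sigma=0$ we may take the data defining $\CO^0_K$. The parametrized moduli space gives a chain homotopy, so $\CO^0_K=\CO_\tau\circ c^*_\tau$. Hence $\CO^0_K(\alpha)=0$.

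For the second claim, let $W(q)\neq\lambda$. Then $c_1(TM)-\lambda$ is invertible in $\Jac(W)_q$, and it is killed by $\CO^0_K$ by (F5). Hence $\CO^0_K(1_q)=0$. The claim now follows from \eqref{EqSplit}, since $\CO^0_K$ is unital.
\end{proof}

\subsection{Generation and mirror symmetry}

\begin{proof}[{\bf Proof of Theorems \ref{ThmWrapped} and \ref{ThmCompact}}]
Let $\B=\{L_p:W(p)=\lambda\}$. By Lemma \ref{LemTori}, Theorem \ref{ThmSmooth} applies with $1_\B=1_\lambda$.

\emph{Step 1: generation.} By Proposition \ref{PropFactor}, $1_\lambda$ acts as the identity on every object of $\F_\lambda(M)$. So $\B$ split-generates $\F_\lambda(M)$, by Theorem \ref{ThmSmooth}(2).

Suppose that $M$ is admissible. By Theorem \ref{ThmClosed}, $SH^*(M)$ is the sum of the $SH^*(M)_{\lambda'}$, and $c^*(1_\lambda)$ is the unit of $SH^*(M)_\lambda$. By (W3), $c^*(1_\lambda)$ acts as the identity on every object of $\W_\lambda(M)$. So $\B$ split-generates $\W_\lambda(M)$, by Theorem \ref{ThmSmooth}(3). If $\B$ is empty, then $1_\lambda=0$, and the same reasoning shows that every object is zero.

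\emph{Step 2: the equivalences.} By Step 1 and (W2), the categories in question have envelope $D^\pi\B$. The $L_p$ are mutually orthogonal by Lemma \ref{LemTori}, so Theorem \ref{ThmLocal} gives
$$D^\pi\B\simeq\bigoplus_pD^\pi A_p\simeq\MF_\lambda(W).$$
Morphism spaces in $D^\pi\B$ have finite-dimensional cohomology, because those in $\B$ do.

\emph{Step 3: the string maps.} By Step 2, Theorem \ref{ThmLocal}(2) and Morita invariance, both $\HH_*(\B)$ and $\HH^*(\B)$ have the dimension of $\Jac(W)_\lambda=1_\lambda QH^*(M)$. By Theorem \ref{ThmSmooth}(1), $\OC$ maps $\HH_*(\B)$ onto this space, and $\CO$ embeds this space in $\HH^*(\B)$. So both maps are isomorphisms.

The inclusion of a split-generating subcategory induces isomorphisms on $\HH_*$ and $\HH^*$. This gives the claim for $\F_\lambda(M)$. The claim for $\W_\lambda(M)$ follows from (W2), because $c^*$ identifies $1_\lambda QH^*(M)$ with $SH^*(M)_\lambda$.
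\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{CorIntersect}}]
Suppose that $K$ has zero Floer cohomology with every $L_p$ for which $W(p)=m_0(K)$. These objects split-generate $K$, so $K$ has zero Floer cohomology with itself, which is a contradiction. So some such $L_p$ exists and has non-zero Floer cohomology with $K$. As $L$ is closed, that group would vanish if $L$ could be displaced from $K$.
\end{proof}

\subsection{Example: a degenerate critical point and the critical value zero}\label{SecExample}
Take $\K=\C$, and write vectors in $\R^{18}$ in two blocks of length $9$. Let
$$e_u=\tfrac13(2,\ldots,2;1,\ldots,1),\qquad e_v=\tfrac13(1,\ldots,1;2,\ldots,2).$$
In the lattice $\Z^{18}+\Z e_u$, which has covolume $\frac13$, take as normals the standard basis vectors together with $e_u$ and $e_v$.

After translation by $(1,\ldots,1)$, the polyhedron $\Delta_M$ is the part of the positive orthant where $2S_1+S_2\geq24$ and $S_1+2S_2\geq24$. Here $S_1,S_2$ are the sums of the coordinates in the two blocks. At a vertex, $(S_1,S_2)$ is $(0,24)$, $(8,8)$ or $(24,0)$, and each block has at most one non-zero coordinate. In each case the normals have determinant $\pm\frac13$, so $M$ is smooth.

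Outside a compact set, $M$ agrees with the isolated quotient singularity $\C^{18}/(\Z/3)$. Up to constants, the Hamiltonians of the rotations are non-negative combinations of the squared moduli of the coordinates, and those for $e_u,e_v$ are positive definite. So $M$ is admissible.

The superpotential is $W=t(\sum X_i+\sum Y_i+u+v)$, on the torus defined by $v\prod X_i=u^2$ and $u\prod Y_i=v^2$. The critical point equation $\sum z^{e_i}e_i=0$ says that all $X_i$ equal some $x$, all $Y_i$ equal some $y$, and that $u=y-2x$ and $v=x-2y$. Two families of solutions are relevant.
\begin{itemize}
\item Take $y=-x$ and $x^8=3$. Then $u=-3x$ and $v=3x$, so $W=0$.
\item Take $y=x$ and $x^8=-1$. Then $u=v=-x$, and the Hessian in logarithmic coordinates is $tx(\mathrm{Id}-e_ue_u^T-e_ve_v^T)$. The vector $\xi=3(e_u-e_v)$ satisfies $\langle e_u,\xi\rangle=3$ and $\langle e_v,\xi\rangle=-3$, so it lies in the kernel.
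\end{itemize}
Thus $\W_0(M)\neq0$, and the critical values $16xt$ with $x^8=-1$ have degenerate critical points. Theorem \ref{ThmWrapped} determines these categories, and none of them is covered by \cite{R}.

\section{Appendix A: Coproducts on smooth Calabi--Yau algebras}
Let $A$ be a $\Z/2$-graded dg algebra over $\Lambda$, and let $A^e=A\otimes A^{\mathrm{op}}$. We write $\pm$ for Koszul signs. The space $A\otimes A$ has two commuting bimodule structures:
$$\textrm{outer: }\ x(u\otimes v)y=xu\otimes vy,\qquad\textrm{inner: }\ x(u\otimes v)y=\pm\,uy\otimes xv.$$
Define $A^!=\RHom_{A^e}(A,A\otimes A)$ using the outer structure. The inner structure makes $A^!$ a bimodule. The map $u\otimes v\mapsto\pm vu$ induces $\mu:\HH_*(A,A\otimes A)\to H^*(A)$.

\begin{lemma}\label{LemAlgebra}
Suppose that $A$ is homologically smooth, that $H^*(A)$ is finite-dimensional, and that $A\simeq A^\vee[-n]$ as bimodules. Let $\delta\in H^n(A^!)$, and suppose that $(\varepsilon\otimes\mathrm{id})\,\delta(1)=\pm1$ for some linear map $\varepsilon:H^*(A)\to\Lambda$. Then there is a class $a\in\HH_*(A)$, of parity $n$, such that $\mu(\HH_*(\delta)(a))$ is invertible in $H^*(A)$.
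\end{lemma}
\begin{proof}
\emph{Step 1.} We recall the standard proof that $A^!\simeq A[-n]$ (compare \cite{Shk}). There are quasi-isomorphisms of bimodules
\begin{align*}
A^!\otimes^{\mathbb L}_AA^\vee&\simeq\RHom_{A^e}(A,A^\vee\otimes A)\\
&\simeq\RHom_{A^e}(A,\mathrm{Hom}_\Lambda(A,A))\simeq\RHom_A(A,A)\simeq A.
\end{align*}
The first holds because $A$ is perfect over $A^e$, the second because $H^*(A)$ is finite-dimensional, and the third is adjunction. Substituting $A^\vee\simeq A[n]$ gives a quasi-isomorphism of bimodules $\phi:A^!\to A[-n]$.

\emph{Step 2.} Since $A$ is perfect over $A^e$, the biduality map
$$A\otimes^{\mathbb L}_{A^e}A\to\RHom_{A^e}(A^!,A)$$
is a quasi-isomorphism. By its definition, the bimodule map which it assigns to $a\in\HH_*(A)$ acts on cohomology by $\delta'\mapsto\pm\mu(\HH_*(\delta')(a))$. Let $a$ be the class corresponding to $\phi$. It remains to show that $\kappa=\phi(\delta)$ is invertible.

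\emph{Step 3.} Let $\delta_0\in H^*(A^!)$ satisfy $\phi(\delta_0)=1$. Since $\phi$ induces an isomorphism of left $H^*(A)$-modules, $\delta=\pm\kappa\cdot\delta_0$. Evaluation at $1$ is a map $H^*(A^!)\to H^*(A)\otimes H^*(A)$ which respects the inner structure. So if $\delta_0(1)=\sum u_j\otimes v_j$, then
$$\delta(1)=\sum\pm\,u_j\otimes\kappa v_j.$$
Applying $\varepsilon\otimes\mathrm{id}$ gives $1=\kappa\sum\pm\,\varepsilon(u_j)v_j$. Thus $\kappa$ has a right inverse. Since $H^*(A)$ is finite-dimensional, $\kappa$ is invertible.
\end{proof}

\section{Appendix B: A maximum principle for non-convex manifolds}

\subsection{Confinement in an open set}
Let $M$ be of type (P), with complex structure $I$. The proper function $\psi=|\Psi|^2$ is real algebraic, so it has finitely many critical values. Fix $c>0$ larger than all of them, and put $U=\{\psi<c\}$.

On a Riemann surface $S$, consider Floer's equation $(du-Y)^{0,1}=0$. Here $J$ is a domain-dependent compatible almost complex structure, and $Y$ is a $1$-form with values in Hamiltonian vector fields. We call $(J,Y)$ \emph{standard outside $U$} if
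$$J=I\quad\textrm{and}\quad Y=X_H\otimes\gamma\quad\textrm{on }M\setminus U,$$
where $d\gamma\leq0$ and $H$ satisfies \eqref{EqWeight}. We allow $\gamma=0$, in which case no $H$ is needed. There is no condition inside $U$.

Projecting by $\Psi$ to obtain a maximum principle is the method of \cite{RZ1}. We need curves to avoid $\partial U$ as well, because $\partial U$ may contain spheres on which $J$ cannot be perturbed.

\begin{lemma}\label{LemMax}
Let $(J,Y)$ be standard outside $U$. Let $u$ be a solution on a connected surface, whose boundary values and asymptotics (if any) lie in a compact subset of $U$. If $u$ meets $U$, then $u$ lies in $U$. The same holds for connected nodal solutions, including their sphere bubbles.
\end{lemma}
\begin{proof}
Put $v=\Psi\circ u$ and $f=|v|^2$. Suppose that $u$ leaves $U$. Then $f$ attains a maximum $m\geq c$, and it does so only at interior points.

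Near such a point, choose a holomorphic coordinate $s+i\theta$. Write $d\gamma=b\,ds\wedge d\theta$, so $b\leq0$. Let $\nabla=d-ia\gamma$ and $Z=Y-X_H\otimes\gamma$. Floer's equation, \eqref{EqWeight} and the holomorphicity of $\Psi$ give
$$(\nabla_s+i\nabla_\theta)v=\eta,\qquad\eta=d\Psi\big((I-J)(\partial_\theta u-Y_\theta)+Z_s+IZ_\theta\big).$$
The tensors $I-J$ and $Z$ are smooth and vanish on $\{\psi\geq c\}$. As $c$ is a regular value, these tensors and their first derivatives are locally bounded by a multiple of $\max(c-\psi,0)$. So near our point
$$|\eta|+|\nabla\eta|\leq C\max(c-f,0)\leq C(m-f),$$
for a constant $C$ which may depend on $u$.

Since $(\nabla_s-i\nabla_\theta)(\nabla_s+i\nabla_\theta)=\nabla_s^2+\nabla_\theta^2+ab$, we obtain
$$(\partial_s^2+\partial_\theta^2)f=2|\nabla v|^2-2abf+2\,\mathrm{Re}\langle(\nabla_s-i\nabla_\theta)\eta,v\rangle\geq-C'(m-f).$$
So $g=f-m$ satisfies $(\partial_s^2+\partial_\theta^2-C')g\geq0$, and it has an interior maximum equal to $0$. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, $g$ vanishes near the point.

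Thus $\{f=m\}$ is open and closed, so $f\equiv m\geq c$. This contradicts the assumption that $u$ meets $U$. For a nodal solution, apply this to one component at a time, passing across the nodes.
\end{proof}

\subsection{The compact Fukaya category in type (P)}

\begin{proposition}\label{PropFoundations}
For $M$ of type \emph{(P)}, the category $\F_\lambda(M)$ is defined using data which equal $(I,0)$ outside compact sets, and \emph{(F1)--(F5)} hold.
\end{proposition}
\begin{proof}
The definitions and identities of \cite[Section 2]{Sh} come from counting rigid curves and describing the ends of one-dimensional moduli spaces. The closedness of the ambient manifold enters through the chain model for its cohomology, through Gromov compactness, and through the freedom to perturb the data along every curve. We check these three points for a finite set of Lagrangians. Choose $U$ to contain them, and use data which are standard outside $U$, with $\gamma=0$.

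\emph{The chain model.} Take a Morse function which equals $\psi$ outside a compact subset of $U$. Its Morse cochains compute $H^*(M)$, its critical points lie in $U$, and its downward gradient flow preserves $U$. Interior inputs are constrained to lie on ascending manifolds, and interior outputs on descending manifolds. An interior node is converted into a sum over critical points by inserting a gradient segment whose length runs from $0$ to $\infty$. This replaces the K\"unneth decomposition of the diagonal, so Poincar\'e duality on $M$ is not used.

\emph{Compactness.} By Lemma \ref{LemMax}, a curve with Lagrangian boundary lies in $U$, together with all spheres attached to it. Any other tree of spheres has an output. It therefore meets a downward gradient line which starts at a critical point, on a curve with boundary, or on a tree of spheres nearer to the final output. By induction it meets $U$, and so it lies in $U$.

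All configurations thus lie in the compact set $\overline U$, and Gromov compactness applies. The limit configurations satisfy the same incidence conditions, so they also lie in the open set $U$.

\emph{Transversality.} All curves which occur, including the simple curves underlying bubbles, lie in $U$, where the data are unconstrained. So generic data are regular, and monotonicity controls bubbling by the same dimension counts as in the closed case. Gluing is local near these curves. The moduli spaces therefore have the same boundary strata as in the closed case, and the same identities follow.

To treat all objects at once, choose a level $c_K$ for each object $K$, and use $c=\max c_{K_j}$ for curves labelled by $K_0,\ldots,K_d$. Data which are standard outside $U$ are also standard outside any larger sublevel set, and by Lemma \ref{LemMax} enlarging $U$ creates no new solutions. So the usual inductive choice of consistent data can be made.
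\end{proof}

\end{document}
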